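\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{{\mathbb E}}
\def\Tr{{\rm Tr}\,}
\def\HR{{\cal H}_R}
\def\HK{{\cal H}_K}

\begin{document}

\begin{center}{\Large\textbf{Page entropy and entanglement transition on compact noncommutative hyperbolic surfaces}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf We consider a charged particle on a compact noncommutative surface of constant negative curvature, with noncommutativity $\theta$ and magnetic field $B$. We find its energy levels and degeneracies on both sides of the critical point $\theta B=1$, and then determine the entanglement between the two copies of the noncommutative coordinates. We prove that {\it every} highly excited eigenstate has the entanglement of a random state. Up to errors that decay as a power of the energy, its entanglement spectrum follows the Marchenko-Pastur law, with no outliers, and its entropy is given by Page's formula. No average over states, surfaces or disorder is taken. The limiting entropy is an elementary function of the magnetic field, and its slope jumps by an explicit amount at $\theta B=1$. This establishes the entanglement transition on surfaces of any genus greater than one, including the states with a positive Lyapunov exponent.}

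\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

\section{Introduction}

Compact surfaces of negative curvature are a standard testing ground for the idea that highly excited eigenstates resemble random vectors~\cite{BV}. Entanglement gives this idea a sharp form. For a random vector in a product of two large spaces of dimensions $d_<\le d_>$, the eigenvalues of the reduced density matrix follow the Marchenko-Pastur law~\cite{MPlaw} and the entropy takes Page's value $\ln d_<-d_</2d_>$~\cite{Page}. For the eigenstates of a given Hamiltonian, comparisons with these predictions are mostly numerical or involve an average over states~\cite{review}.

On a noncommutative (NC) surface even a single particle is bipartite, since its wavefunction is an operator on which coordinates act from two sides. On the NC hyperbolic plane the continuous energy spectrum disappears when $\theta B$ exceeds one~\cite{MP}. Ganeshan and Polychronakos~\cite{GP} showed that exponential operator growth disappears with it, and that the entanglement entropy between the two sides is non-analytic at the critical point. Their entropy calculation concerns an extremal weight state in each Landau level. It does not reach the states with a positive Lyapunov exponent, which are not normalizable on the infinite plane. They left open the case of compact surfaces, where these states become normalizable and chaos can occur. Quantum mechanics on such surfaces had been formulated by Morariu and Polychronakos~\cite{MP}, who posed the determination of its spectrum as an open problem.

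Here we treat the compact problem. On a surface of genus $h$ the two sides have effective dimensions $d_R=(2r-1)(h-1)$ and $d_K=(2k-1)(h-1)$, where $r$ and $k$ are $SL(2,R)$ labels fixed by $\theta$ and $B$. Our main result is that every eigenstate of large energy $E$, in either phase, has entanglement entropy
\be
S=\ln d_<-{d_<\over 2d_>}+O(E^{-\delta}),\qquad d_<=\min(d_R,d_K),\quad d_>=\max(d_R,d_K),
\label{page}
\ee
with $\delta>0$. We also obtain the entire entanglement spectrum. The dimensions need not be large, and the state may be any vector in a degenerate level. The limit in (\ref{page}) has a kink at $\theta B=1$.

We draw on several earlier developments. The operator algebras of these surfaces were studied by R\u adulescu~\cite{Rad}, following Ref.~\cite{GHJ}. Our overcritical construction of states parallels Adachi's construction of invariant holomorphic functions on the bidisk~\cite{Adachi}. The dynamical input is Burger's theorem on horocycles~\cite{Burger}, which Charles and Lefeuvre~\cite{CL} used to prove quantitative equidistribution of commutative magnetic eigenfunctions at the threshold energy. Equidistribution controls expressions quadratic in the state, whereas the entanglement spectrum involves all orders. The new step is to show that each eigenstate is close in operator norm to a combination of one isometry and the adjoint of another. This is the form of Voiculescu's circular operators, which describe large Gaussian matrices~\cite{VDN}.

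We first construct the Hilbert space and find the energy levels (Sec.~\ref{sec:spec}). In Sec.~\ref{sec:ee} we derive the entanglement spectrum and follow the entropy across the transition. Sec.~\ref{sec:conc} lists the questions that remain. The estimates used in Sec.~\ref{sec:ee} are proved in the Appendix.

\section{Energy spectrum on the compact noncommutative surface}
\label{sec:spec}

We start from the NC hyperbolic plane of radius $a$~\cite{MP,GP}. Its space generators $R_i$ and covariant generators $K_i$ obey the $SL(2,R)$ algebra, with Casimirs $r(1-r)$ and $k(1-k)$. Here $r,k>1$ and
\be
\theta={a^2\over\sqrt{r(r-1)}},\qquad \gamma=1-\theta B=\sigma\sqrt{r(r-1)\over k(k-1)} .
\label{par}
\ee
The sign $\sigma$ is $+1$ in the subcritical phase and $-1$ in the overcritical one. We write a state in $D_r^-\otimes D_k^\sigma$ as an operator $\psi$ from $\HR=D_r^+$ to $\HK=D_k^\sigma$. Both spaces have weight bases $e_0,e_1,\dots$, with $R_3e_m=(r+m)e_m$ and $K_3e_m=\sigma(k+m)e_m$. The Hamiltonian is
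\be
H={\gamma\over2a^2}J^2+{B^2a^2\over2\gamma},\qquad J_i\psi=K_i\psi-\psi R_i,\qquad J^2=J_1^2+J_2^2-J_3^2 .
\label{H}
\ee

\subsection{Hilbert space}

Let $V$ and $U$ be the representations of the universal cover of $G=PSL(2,R)$ generated by $R_i$ and $K_i$, and put
\be
\psi_g=U(g)^{-1}\psi\, V(g).
\ee
Let $\Gamma\subset G$ be the fundamental group of a compact hyperbolic surface of genus $h\ge2$, and $\tilde\Gamma$ its preimage in the cover. States on the NC surface obey~\cite{MP}
\be
\psi_{g_0}=\chi(g_0)\,\psi\qquad (g_0\in\tilde\Gamma),
\label{inv}
\ee
where the unitary character $\chi$ contains the vacuum angles. On the center $\chi$ is fixed by $r$ and $k$, and such a character exists when $2(h-1)(\sigma k-r)$ is an integer~\cite{MP}. We assume this flux condition throughout. The allowed values of $B$ accumulate at $1/\theta$ from both sides.

We normalize states over one fundamental domain. Choose the Haar measure so that $\Gamma\backslash G$ has unit volume, and denote the integral over $g\in\Gamma\backslash G$ by $\E$. For unit vectors, the orthogonality relations of the discrete series~\cite{Rad} become
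\be
\int_G dg\,|\langle V(g)\xi,\xi'\rangle|^2={1\over d_R},\qquad
\int_G dg\,|\langle U(g)\eta,\eta'\rangle|^2={1\over d_K},
\label{schur}
\ee
with $d_R,d_K$ as in the Introduction. These are the numbers of NC area cells on the surface. The ordinary trace on $\HR$ is $d_R\int_Gdg\,\langle V(g)e_0,OV(g)e_0\rangle$. For operators commuting with $V(\tilde\Gamma)$, the trace per fundamental domain is therefore
\be
\Tr O=d_R\,\E\,\langle V(g)e_0,O\,V(g)e_0\rangle,\qquad \Tr 1=d_R ,
\label{tr}
\ee
and similarly on $\HK$. A state is normalized when $\Tr\psi^\dagger\psi=1$.

Square integrable states need not be bounded operators, so we phrase the definition in terms of $(\Psi\xi)(g)=\psi_g\xi$. Let $\cal L$ be the space of functions with $f(g_0g)=\chi(g_0)f(g)$ and $\E|f|^2<\infty$, and let $L_i$ generate right translations on it. A state is a bounded map $\Psi:\HR\to{\cal L}\otimes\HK$ that intertwines the group actions. In terms of generators,
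\be
\Psi R_i=(L_i+K_i)\Psi .
\label{inter}
\ee
For a normalized state and unit vectors $\xi,\eta$ we have
\be
\E\|\psi_g\xi\|^2={1\over d_R},\qquad \sum_m\E|\langle\eta,\psi_ge_m\rangle|^2={1\over d_K}.
\label{norms}
\ee
The first relation is Schur's lemma for $\Psi^\dagger\Psi$. For the second, use $\langle U(g')\eta,\psi_g\xi\rangle=\langle\eta,\psi_{gg'}V(g')^{-1}\xi\rangle$, average the squared modulus over $g$, and integrate each side over $g'$ with (\ref{schur}). For bounded states it follows that $\Tr\psi^\dagger\psi=\Tr\psi\psi^\dagger$, and by polarization the trace is cyclic.

By (\ref{inter}), $J^2$ acts as the Casimir $L^2$ of $\cal L$. Since the surface is compact, $\cal L$ is a direct sum of irreducible representations with finite multiplicities~\cite{GGPS}. Thus $H$ has a complete set of eigenstates, and we may work at fixed $L^2=j(1-j)$. An intertwiner is equivalent to the lowest weight vector
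\be
\Psi e_0=\sum_{m\ge0}f_m\otimes e_m,\qquad (L_3+K_3-r)\Psi e_0=0,\qquad (L_-+K_-)\Psi e_0=0 .
\label{low}
\ee
We solve these equations using $\|L_-f\|^2=(\mu-j)(\mu+j-1)\|f\|^2$ for $L_3f=\mu f$.

\subsection{Subcritical case}

Put $b=k-r$. Then $f_m$ has weight $-b-m$, and (\ref{low}) gives
\be
f_{m+1}=-{L_-f_m\over\sqrt{(m+1)(2k+m)}},\qquad
\|f_{m+1}\|^2={(b+m+j)(b+m+1-j)\over(m+1)(2k+m)}\,\|f_m\|^2 .
\ee
The ratio is $1-2r/m+O(m^{-2})$, so $\sum\|f_m\|^2$ converges. Each eigenfunction $f_0$ thus gives exactly one state. On functions of weight $-b$ we have $L^2=\Delta_b-b^2$, where $\Delta_b=L_1^2+L_2^2$ is the ordinary magnetic Laplacian with field $b$ and vacuum angles $\chi$ on the surface of curvature $-1$. The energies are
\be
E={\gamma\over2a^2}(\lambda-b^2)+{B^2a^2\over2\gamma},\qquad \lambda\in{\rm spec}\,\Delta_b ,
\label{Esub}
\ee
with the multiplicities of $\Delta_b$. Up to a scale and a shift, this is the spectrum of the commutative problem, whose classical motion is chaotic at high energy.

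\subsection{Overcritical case}

Now $f_m$ has weight $r+k+m$, and $L_-f_m=-\sqrt{m(2k+m-1)}\,f_{m-1}$. The first nonzero component $f_n$ is a lowest weight vector, so $j=r+k+n$. The later components are uniquely determined, with $f_m\propto L_+f_{m-1}$ and
\be
\|f_m\|^2={m(2k+m-1)\over(m-n)(2r+2k+m+n-1)}\,\|f_{m-1}\|^2 .
\ee
This ratio is again $1-2r/m+O(m^{-2})$, so every $f_n$ gives a state. Lowest weight vectors of weight $j$ are holomorphic sections of a line bundle of degree $2j(h-1)$. As $j>1$, the Riemann-Roch theorem gives their number, and we find
\be
E_n={\gamma\over2a^2}\,j(1-j)+{B^2a^2\over2\gamma},\qquad j=r+k+n,\qquad \text{degeneracy }(2j-1)(h-1),
\label{Eover}
\ee
for $n=0,1,2,\dots$. These levels do not depend on the shape of the surface.

At high energy we describe both phases by a parameter $\nu>0$:
\be
J^2={1+\sigma\nu^2\over4},\qquad E={|\gamma|\over8a^2}\,\nu^2+{\rm const}.
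\ee
In the time units of Ref.~\cite{GP}, $\nu/2$ is the Lyapunov exponent for $\sigma=+1$ and an oscillation frequency for $\sigma=-1$. Even in a degenerate level, all components $f_m$ of a given eigenstate lie in one irreducible subspace ${\cal L}_\psi\subset\cal L$. It is the continuous series representation generated by $f_0$ in the subcritical case, and the $D_j^+$ generated by $f_n$ in the overcritical case.

\section{Entanglement entropy transition}
\label{sec:ee}

\subsection{Reduced density operators and the Page law}

The observables of the two sides are the operators on $\HR$ and on $\HK$ that commute with $\tilde\Gamma$. Their expectation values are given by the density operators $\rho_R=\psi^\dagger\psi$ and $\rho_K=\psi\psi^\dagger$. By cyclicity of the trace these have the same entropy,
\be
S=-\Tr\rho_R\ln\rho_R=-\Tr\rho_K\ln\rho_K .
\ee
The two algebras are type II$_1$ factors~\cite{GHJ,Rad}, so the entanglement spectrum can be continuous and $S$ is an entropy in the sense of Segal~\cite{Segal}. It is at most $\ln d_<$ and need not be positive. The deficit $\ln d_R-S$ is the relative entropy of $\rho_R$ with respect to the maximally mixed state, and does not depend on how the trace is normalized.

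Let $\rho$ be the density operator of the side with dimension $d_<$. We define the distribution $\mu_\psi$ of the entanglement spectrum by $\int F\,d\mu_\psi=d_<^{-1}\Tr F(d_<\rho)$. The Marchenko-Pastur law of ratio $c=d_</d_>$ is
\be
d\mu_c={\sqrt{(x_+-x)(x-x_-)}\over2\pi c\,x}\,dx,\qquad x_-\le x\le x_+,\qquad x_\pm=(1\pm\sqrt c)^2 .
\ee
From now on $\Gamma,a,r,k,\sigma$ are fixed. Constants implied by $O$, $\lesssim$ and $\sim$ may depend on them, but not on the eigenstate or the vacuum angles. Errors in operator equations are measured in operator norm. We will prove the following.

\medskip
{\it There is $\delta>0$, depending only on $\Gamma$, such that every normalized eigenstate of sufficiently large energy $E$ is a bounded operator and satisfies
\begin{align}
&{\rm spec}\,(d_<\rho)\subset\big[x_--O(E^{-\delta}),\;x_++O(E^{-\delta})\big],\label{edges}\\
&\Big|\int e^{iyx}\,d\mu_\psi(x)-\int e^{iyx}\,d\mu_c(x)\Big|\lesssim(1+|y|)\,E^{-\delta}\quad\text{for all real }y.\label{law}
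\end{align}
Its entanglement entropy is given by (\ref{page}).}
\medskip

A classical picture guides the proof. The vectors $R$ and $K$ mark the two ends of a dipole, and a large value of $|R\cdot K|$ separates them by a distance close to $2a\ln\nu$. In hyperbolic space, a segment this long mostly points either toward or away from a given point at infinity. The two orientations will give the two isometries.

\subsection{Eigenstates in the momentum representation}

We diagonalize the parabolic generator ${\cal P}=J_3+J_1$. In an irreducible representation with Casimir $J^2$, the generators take the standard form
\be
{\cal P}=p,\qquad J_2=i\big(p\,\partial_p+\tfrac12\big),\qquad
{\cal F}_p\equiv J_3-J_1=-\partial_p\,p\,\partial_p+{\tfrac14-J^2\over p}
\label{model}
\ee
on $L^2(dp)$. The variable $p$ is positive for $D^+$, negative for $D^-$, and takes all real values for the continuous series. Smooth functions with compact support away from zero are smooth vectors. We call this variable $p$ in $\HR$, $\sigma q$ in $\HK$ and $\omega$ in ${\cal L}_\psi$, so that $p,q>0$. The three values of $\frac14-J^2$ are $\alpha^2/4$, $\beta^2/4$ and $-\sigma\nu^2/4$, where $\alpha=2r-1$ and $\beta=2k-1$.

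Let $\phi_v\in{\cal L}_\psi$ be the function corresponding to $v(\omega)$. Evaluation at $g$ defines a distribution $w_g$ on $\omega\neq0$:
\be
\phi_v(g)=\int w_g(\omega)v(\omega)\,d\omega,\qquad \E\,w_g(\omega)\overline{w_g(\omega')}=\delta(\omega-\omega').
\label{noise}
\ee
The second equation says that $v\mapsto\phi_v$ is unitary. Replacing $g$ by $ge^{ix\cal P}$, which is the horocycle flow, multiplies $w_g$ by $e^{ix\omega}$. The flow of $J_2$ replaces $w_g(\omega)$ by $\lambda^{1/2}w_g(\lambda\omega)$.

Since $\Psi$ intertwines $\cal P$, it has the form $(\Psi\xi)(\omega,q)=C(q,p)\xi(p)$, where
\be
\omega=p-\sigma q .
\ee
In other words, $\psi_g$ has the kernel
\be
\psi_g(q,p)=w_g(p-\sigma q)\,C(q,p).
\label{kernel}
\ee
Precisely, $\langle\eta,\psi_g\xi\rangle=\phi_v(g)$ as elements of $\cal L$, with $v(\omega)=\int\overline{\eta(q)}\,C(q,p)\xi(p)\,dq$. The normalizations (\ref{norms}) become
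\be
\int|C(q,p)|^2dq={1\over d_R},\qquad\int|C(q,p)|^2dp={1\over d_K}.
\label{Cnorm}
\ee

The other two generators determine the profile $C$. Intertwining $J_2$ makes it homogeneous of degree $-\frac12$. Next apply $\Psi{\cal F}_p=({\cal F}_\omega+\sigma{\cal F}_q)\Psi$ to a function $\xi$ that is constant near a given point. Passing from the variables $(\omega,q)$ to $(p,q)$, and using the homogeneity relation $2q\,\partial_q\partial_pC+\partial_pC=-2\,\partial_p\,p\,\partial_pC$, we obtain
\be
\omega\,({\cal F}_q-\sigma{\cal F}_p)\,C={\nu^2\over4}\,C .
\ee
Put $C=(pq)^{-1/4}u(t)$, where $\sqrt{p/q}=\tan t$ in the overcritical case, and $\sqrt{p/q}=\tanh t$ in the subcritical case with $p<q$. Then $p/|\omega|$ equals $\sin^2t$ or $\sinh^2t$, and $u$ solves the P\"oschl-Teller equation
\be
-u''+{\cal V}u=\nu^2u,\qquad{\cal V}=|\omega|\left({\alpha^2-\frac14\over p}-\sigma\,{\beta^2-\frac14\over q}\right).
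\label{PT}
\ee
The region $p>q$ is described by exchanging $(p,\alpha)$ and $(q,\beta)$. In Sec.~\ref{app:wkb} we deduce that
\be
|C(q,p)|^2\lesssim{1\over\nu\sqrt{pq}}\,\min\big(1,\,\nu\sqrt{p/q}\,\big)^{2\alpha+1}.
\label{Cbound}
\ee

\subsection{Reduction to two isometries}

Choose a smooth $\varphi\ge0$, supported in $(\frac12,2)$, with $\sum_{n\in\mathbb Z}\varphi(2^nx)=1$ for $x>0$. Let $P$, $Q$ and $|W|$ run over integer powers of 2, with both signs of $W$ allowed. We cut $\psi_g$ into blocks $M$ with kernels
\be
M(q,p)=w_g(\omega)\,C_0(q,p),\qquad C_0=\varphi(p/P)\,\varphi(q/Q)\,\varphi(\omega/W)\,C .
\ee
This is a continuous analogue of Haagerup's decomposition of convolution operators on a free group~\cite{Haag}.

Call a block {\it rising} if $W<0$ in the subcritical case, or if $P\le Q$ in the overcritical case. A nonzero rising block has $p\le4q$ on its support, $P\le2Q$ and $|W|\lesssim Q$. If $Q\ge16P$ it has $|W|\sim Q$. The remaining blocks are {\it falling}. Their adjoints are rising blocks of $\psi_g^\dagger$, whose kernel has the form (\ref{kernel}) with the two sides exchanged and $w_g(\omega)$ replaced by $\overline{w_g(-\sigma\omega)}$. All the properties that we use are preserved by this exchange, so it is enough to discuss rising blocks.

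The first key estimate, proved in Sec.~\ref{app:block}, is that for every $g$ and every rising block
\be
\|M\|\lesssim\min(N,N^{-1})^{\delta_0}\left({|W|\over Q}\right)^{1/8},\qquad N=\nu\sqrt{P/Q},
\label{key1}
\ee
where $\delta_0>0$ depends only on $\Gamma$. Blocks with the same ratios $P/Q$ and $W/Q$ overlap at most twice in $p$ and at most twice in $q$, so the norm of their sum is at most twice the supremum of their norms. The sum over the ratios then converges geometrically. The functions $v$ of the blocks add up in $L^2$ to the function $v$ defined below (\ref{kernel}), so the sum of the blocks equals $\psi_g$ for almost every $g$. By covariance, $\psi$ is a bounded operator, and its norm is bounded independently of the energy.

Let $2\le\tau\le\nu^{1/4}$. Define $A_1:\HR\to\HK$ as the sum of the rising blocks of $\psi_g$ with $\tau^{-1}\le N\le\tau$, and define $A_2:\HK\to\HR$ in the same way from $\psi_g^\dagger$. The same summation gives
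\be
\psi_g=A_1+A_2^\dagger+O(\tau^{-\delta_0}).
\ee

The kernel of $A_1$ is (\ref{kernel}) times a cutoff $0\le\vartheta(q,p)\le1$, which equals 1 for $2/\tau\le\nu\sqrt{p/q}\le\tau/2$. By (\ref{noise}), $\E A_1^\dagger A_1$ is multiplication by $\int\vartheta^2|C|^2dq$. By (\ref{Cbound}), the two regions where $\vartheta\ne1$ contribute $O(\tau^{-1})$ and $O(\tau^{-2\alpha})$ to (\ref{Cnorm}). Hence
\be
\E A_1^\dagger A_1={1\over d_R}+O(\tau^{-1}).
\ee
The second key estimate, proved in Sec.~\ref{app:edge}, removes the average. For every $g$,
\be
\|A_1^\dagger A_1-\E A_1^\dagger A_1\|\lesssim\tau^{m_0}\,\nu^{-\kappa},
\label{key2}
\ee
where $m_0\ge1$ is an absolute constant and $0<\kappa<\frac12$ depends only on $\Gamma$.

We choose $\tau=\nu^{\kappa/(m_0+1)}$ and put $\epsilon=\tau^{-\delta_0}+\tau^{-1}$, which decays as a power of $E$. Then $A_1^\dagger A_1=1/d_R+O(\epsilon)$, and likewise $A_2^\dagger A_2=1/d_K+O(\epsilon)$. The operators $Y_i=A_i(A_i^\dagger A_i)^{-1/2}$ are therefore isometries, and
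\be
\psi_g={Y_1\over\sqrt{d_R}}+{Y_2^\dagger\over\sqrt{d_K}}+O(\epsilon),\qquad Y_1^\dagger Y_1=1,\qquad Y_2^\dagger Y_2=1 .
\label{iso}
\ee
They depend on $g$. Their adjoints nearly annihilate any fixed unit vector $\xi$. Indeed, the kernel of $A_2^\dagger$ is supported in $q<p$, so (\ref{noise}) and (\ref{Cbound}) give
\be
\E\|Y_2^\dagger\xi\|^2\lesssim\int dp\,|\xi(p)|^2\int_0^p|C|^2dq\lesssim{1\over\nu},
\label{vac}
\ee
and the same bound holds for $Y_1^\dagger$.

\subsection{Entanglement spectrum}

Equations (\ref{iso}) and (\ref{vac}) are symmetric between the two sides, so we may suppose $d_R\le d_K$. Then $d_R\,\psi_g^\dagger\psi_g=Z+O(\epsilon)$, with
\be
Z=(Y_1+\sqrt c\,Y_2^\dagger)^\dagger(Y_1+\sqrt c\,Y_2^\dagger)=1+c\,Y_2Y_2^\dagger+\sqrt c\,(Y_2Y_1+Y_1^\dagger Y_2^\dagger).
\label{Z}
\ee
The triangle inequality gives $x_-\le Z\le x_+$. As $\psi_g^\dagger\psi_g$ is unitarily equivalent to $\rho$, this proves (\ref{edges}).

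Now put $\xi_0=(1-Y_2Y_2^\dagger)e_0$ and $\xi_n=(Y_2Y_1)^n\xi_0$. Since $Y_2Y_1$ is an isometry whose adjoint annihilates $\xi_0$, these vectors are orthogonal and have equal norms. They obey
\be
Z\xi_0=\xi_0+\sqrt c\,\xi_1,\qquad Z\xi_n=(1+c)\,\xi_n+\sqrt c\,(\xi_{n+1}+\xi_{n-1})\quad(n\ge1).
\ee
The first diagonal entry of the resolvent of this tridiagonal matrix is $1/(z-1-c\,\Sigma)$, where $\Sigma=1/(z-1-c-c\,\Sigma)$. Solving the quadratic equation gives the Stieltjes transform of $\mu_c$. Consequently
\be
\Big|\langle e_0,e^{iyZ}e_0\rangle-\int e^{iyx}d\mu_c\Big|\le3\,\|Y_2^\dagger e_0\| .
\ee
Replacing $Z$ by $d_R\psi_g^\dagger\psi_g$ costs $O(|y|\epsilon)$. We average over $g$ and use (\ref{tr}) and (\ref{vac}), which proves (\ref{law}).

Finally, $S=\ln d_<-\int x\ln x\,d\mu_\psi$. Both measures are supported in $[0,5]$, so we may multiply $x\ln|x|$ by a smooth cutoff. Its Fourier transform is then $O((1+|y|)^{-2})$. The two characteristic functions differ by $O(\min(1,(1+|y|)\epsilon))$, so replacing $\mu_\psi$ by $\mu_c$ changes $S$ by $O(\epsilon\ln(1/\epsilon))$. With $x=|1+\sqrt c\,e^{i\phi}|^2$ we have
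\be
\int x\ln x\,d\mu_c={1\over\pi}\int_0^\pi(1-\cos2\phi)\,\ln\big|1+\sqrt c\,e^{i\phi}\big|^2\,d\phi={c\over2}.
\ee
A slight decrease of $\delta$ absorbs the logarithm, and (\ref{page}) follows.

\subsection{Behavior across the critical point}

The dimension $d_R$ does not depend on the magnetic field. From (\ref{par}),
\be
d_R=(h-1)\sqrt{1+{4a^4\over\theta^2}},\qquad
\hat c(B)\equiv{d_R\over d_K}=|\gamma|\sqrt{4a^4+\theta^2\over4a^4+\gamma^2\theta^2}.
\ee
At every allowed field, the entropy of all eigenstates therefore tends at high energy to
\be
S_\infty(B)=\ln d_R-\begin{cases}\hat c/2,&0\le\theta B\le2,\\[2pt] \ln\hat c+1/(2\hat c),&\text{otherwise.}\end{cases}
\label{Sinf}
\ee
Near the critical point this becomes
\be
S_\infty(B)=\ln d_R-{1\over2}\sqrt{1+{\theta^2\over4a^4}}\;|1-\theta B|+O(|1-\theta B|^3).
\label{kink}
\ee
The allowed fields accumulate at $1/\theta$ from both sides, so both one-sided slopes are defined. They differ by $\theta\sqrt{1+\theta^2/4a^4}$, for any genus, shape and vacuum angles. We note four consequences.

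{\it a.} At the critical point the limiting entropy reaches its largest possible value, $\ln d_R$. The localized Landau states of Ref.~\cite{GP} behave in the opposite way and become unentangled there.

{\it b.} By (\ref{edges}) and (\ref{law}), all R\'enyi entropies of positive order converge as well. For example,
\be
-\ln\Tr\rho^2\to\ln d_<-\ln(1+c),\qquad-\ln\|\rho\|\to\ln d_<-2\ln(1+\sqrt c).
\ee
The second expression has a square root cusp at $\theta B=1$. The entanglement spectrum stays away from zero unless $c=1$, that is, unless $B=0$ or $B=2/\theta$.

{\it c.} The function (\ref{Sinf}) is symmetric under $B\to2/\theta-B$. The subcritical states have a large Lyapunov exponent, while the overcritical ones belong to the explicit levels (\ref{Eover}) and show no exponential growth. In this system Page entanglement therefore does not distinguish chaotic from regular dynamics. The boundary between the two appears as the kink (\ref{kink}).

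{\it d.} For any fixed observable $O$ of the space side, $\Tr O\rho_R\to\Tr O/d_R$ along every sequence of eigenstates with $E\to\infty$. To see this, insert (\ref{iso}) in (\ref{tr}). Every term of $\psi_g^\dagger\psi_g$ other than $1/d_R$ and the error begins with $Y_2$ or ends with $Y_2^\dagger$. Such terms vanish in the limit by (\ref{vac}), since the vectors $V(g)^{-1}O^\dagger V(g)e_0$ form a compact set. Each fixed observable thus sees a maximally mixed state, although the entropy deficit remains nonzero.

\section{Conclusions and outlook}
\label{sec:conc}

We found the energy levels of a charged particle on a compact NC hyperbolic surface. Below the critical field they are those of a commutative magnetic Laplacian, and above it they are explicit Landau levels. In both phases all highly excited eigenstates obey the Marchenko-Pastur and Page laws, and the limiting entropy has the kink (\ref{kink}).

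Our estimates hold at fixed magnetic field, so the limit $E\to\infty$ is taken before $B\to1/\theta$. They do not determine the entropy of the lowest levels, or the crossover when both limits are taken together. The exponent $\delta$ produced by the proof is small, and we have not tried to optimize it. It would be interesting to find the true rate, and to learn whether the corrections to (\ref{page}) distinguish the chaotic phase from the regular one.

\section{Appendix: Proof of the estimates}

Throughout, $\nu$ is sufficiently large.

\subsection{Bounds on the profile}
\label{app:wkb}

We work in the region $p\le4q$ for $\sigma=-1$, and $p<q$ for $\sigma=+1$. There $|{\cal V}|\lesssim t^{-2}$, and ${\cal V}=(\alpha^2-\frac14)/t^2+O(1)$ at small $t$. At fixed $p$ we have $|C|^2|dq|=2|u|^2(|\omega|/p)\,dt$, so (\ref{Cnorm}) implies
\be
\int_0^1|u|^2\,{dt\over t^2}\lesssim1 .
\label{unorm}
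\ee
This excludes the solution of (\ref{PT}) that behaves as $t^{1/2-\alpha}$. For bounded $z=\nu t$ the equation reads $u_{zz}=[(\alpha^2-\frac14)/z^2+O(1)]u$. Iterating its Volterra integral equation gives $u=u_0z^{\alpha+1/2}(1+O(z^2))$ and $zu_z=O(|u_0|z^{\alpha+1/2})$, uniformly in $\nu$. Restricting (\ref{unorm}) to a small fixed interval of $z$ shows that $|u_0|^2\lesssim1/\nu$. Thus
\be
|(t\partial_t)^lu|\lesssim\nu^{-1/2}(\nu t)^{\alpha+1/2}\qquad(\nu t\lesssim1,\ l=0,1,2).
\label{small}
\ee
For larger $t$ define $u_\pm=\frac12e^{\mp i\nu t}(u\pm u'/i\nu)$. Then
\be
u=\sum_\pm u_\pm e^{\pm i\nu t},\qquad {u'\over\nu}=\sum_\pm\pm i\,u_\pm e^{\pm i\nu t},\qquad u_\pm'=\pm{e^{\mp i\nu t}\,{\cal V}u\over2i\nu}.
\ee
Since $\int_{t_0}|{\cal V}|\,dt\lesssim1/t_0$, Gronwall's inequality and (\ref{small}) give
\be
|u_\pm(t)|\lesssim\nu^{-1/2},\qquad|u_\pm(t)-u_\pm(t_0)|\lesssim{\nu^{-1/2}\over\nu t_0}\qquad(t\ge t_0\gtrsim1/\nu).
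\label{large}
\ee
The same argument, with the second condition in (\ref{Cnorm}), applies after exchanging the two sides. Together these bounds give (\ref{Cbound}).

\subsection{Equidistribution of the coefficients}

We use the following theorem of Burger~\cite{Burger} (see also Sec.~2.1 of Ref.~\cite{CL}). Let $0<\kappa<\frac12$ be such that $\kappa(1-\kappa)$ is at most the first nonzero Laplace eigenvalue of the surface of curvature $-1$. For all smooth $F$ on $\Gamma\backslash G$, all $g$ and all real $X$,
\be
\Big|\int_0^X\big[F(ge^{ix\cal P})-\E F\big]dx\Big|\lesssim|X|^{1-\kappa}\,\|F\|_{C^3}.
\label{burger}
\ee

Let $f(y,z)$ be smooth and supported in a fixed compact subset of $(0,\infty)\times\mathbb R$, and define
\be
{\cal I}_g[f;W,\ell]={1\over|W|}\iint w_g(\omega)\overline{w_g(\omega')}\,f\Big({\omega\over W},\,\ell(\omega-\omega')\Big)\,d\omega\,d\omega' .
\ee
This is a function on $\Gamma\backslash G$, with mean $\int f(y,0)\,dy$. We claim that for every $g$
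\be
|{\cal I}_g-\E\,{\cal I}|\lesssim T^{-\kappa}\,\|f\|_{C^{20}}\qquad\text{whenever}\quad T\equiv{\ell|W|\over\nu}\ge{1\over2}.
\label{equi}
\ee
The proof combines the trace method of Bernstein and Reznikov~\cite{BR} with horocycle averaging, in the spirit of Ref.~\cite{Venk}. A dilation changes $(W,\ell)$ to $(\lambda W,\ell/\lambda)$ and can be absorbed in $g$. We may therefore assume $|W|=\nu$ and $\ell=T$.

First take $\ell=1$. A smooth partition of unity splits the kernel $f(\omega/W,\omega-\omega')$ into $O(\nu)$ pieces, each supported in a square of bounded size. A Fourier series writes each piece as a sum of products $v(\omega)\overline{v'(\omega')}$ with $\sum\|v\|\|v'\|\lesssim\|f\|_{C^3}$. Since $\E|\phi_v\phi_{v'}|\le\|v\|\|v'\|$, we get
\be
\E\,|{\cal I}[f;W,1]|\lesssim\|f\|_{C^3}.
\label{L1}
\ee
Differentiating in $g$ replaces the kernel by $i$ times its commutator with a generator (\ref{model}). With $y=\omega/W$ and $z=\omega-\omega'$, the three commutators act on $f$ as
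\be
z,\qquad i(y\partial_y+z\partial_z+1),\qquad
-{\partial_y\,y\,\partial_y\over W}-2y\,\partial_y\partial_z-z\,\partial_z^2-2\,\partial_z+{\sigma z\over4y(y-z/W)} .
\ee
All terms growing with $\nu$ have canceled. These operators have order at most two, uniformly smooth coefficients, and preserve the support. We can thus apply (\ref{L1}) to all derivatives in $g$ up to order seven. The Sobolev inequality on the compact three-manifold $\Gamma\backslash G$ then gives
\be
\|{\cal I}[f;W,1]\|_{C^3}\lesssim\|f\|_{C^{17}}.
\label{smooth}
\ee

For general $T\ge\frac12$, choose a fixed cutoff $\chi_0(z)$ equal to 1 on the support of $f(y,Tz)$. Write $f(y,z)=\int\check f(y,x)e^{ixz}dx$ and put $f_x(y,z)=\partial_x\check f(y,x)\,\chi_0(z)$. The factor $e^{ixTz}$ is a horocycle translation by $xT$, so an integration by parts in $x$ gives
\be
{\cal I}_g[f;W,T]=-\int_{-\infty}^\infty dx\;{1\over T}\int_0^{xT}dx'\;{\cal I}_{ge^{ix'\cal P}}[f_x;W,1].
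\ee
We have $\|f_x\|_{C^{17}}\lesssim(1+|x|)^{-3}\|f\|_{C^{20}}$. Applying (\ref{burger}) and (\ref{smooth}) to the inner integral proves (\ref{equi}).

\subsection{Norm of a single block}
\label{app:block}

We prove (\ref{key1}) in four steps.

\medskip
{\it i.} Localization in position.

Set $\ell=\max(N,1)\,Q/(P|W|)$, so that $T=\ell|W|/\nu\ge\sqrt{Q/P}\ge\frac12$. For a fixed smooth $\zeta$ supported in $(-1,1)$ define, in the range $\frac14\le\omega/W\le4$,
\be
w^x(\omega)=\ell\int w_g(\omega')\,\zeta\big(\ell(\omega-\omega')\big)\,e^{-ix(\omega-\omega')}\,d\omega' .
\ee
Let $\tilde w$ be $w^x/\sqrt{\ell|W|}$ restricted to $\frac12\le\omega/W\le2$. For a smooth function $F\ge0$ supported in $(\frac14,4)$, the integral $(\ell|W|)^{-1}\int F(\omega/W)|w^x|^2d\omega$ equals ${\cal I}_{ge^{ix\cal P}}[f;W,\ell]$ with
\be
f(y,z)=\int F\Big(y+{z'\over\ell W}\Big)\,\zeta(z')\,\overline{\zeta(z'+z)}\,dz' .
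\ee
For a bump of width $\varepsilon$, (\ref{equi}) bounds it by $O(\varepsilon+\varepsilon^{-20}T^{-\kappa})$. Hence, for all $x$ and all intervals $I$,
\be
\int|\tilde w|^2\lesssim1,\qquad\int_I|\tilde w|^2\lesssim{|I|\over|W|}+\Big({P\over Q}\Big)^{\kappa/42}.
\label{flat}
\ee

Take $\zeta(0)=1/2\pi$. Then $M=\int M_x\,dx/\ell$, where $M_x$ has kernel $w^x(\omega)C_0(q,p)$. Let
\be
\Lambda_p=1+{i\over\ell}(i\partial_p-x),\qquad\Lambda_q=1+{i\over\ell}(-i\sigma\partial_q-x)
\ee
act on this kernel. For either operator and for its transpose, Plancherel's theorem on the line gives $\int\|\Lambda^{-1}\xi\|^2dx/\ell=\pi\|\xi\|^2$. Integration by parts and the Cauchy-Schwarz inequality in $x$ then yield
\be
\|M\|\le\pi\,\sup_x\|\Lambda_p\Lambda_qM_x\| .
\ee
Acting on $w^x$, the operator $(i\partial_\omega-x)/\ell$ just replaces $\zeta$ by $i\zeta'$. So $\Lambda_p\Lambda_qM_x$ is a sum of boundedly many kernels
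\be
\tilde M=\sqrt{\ell|W|}\;\tilde w(\omega)\,(\ell^{-1}\partial_p)^{l}(\ell^{-1}\partial_q)^{l'}C_0,\qquad l,l'\in\{0,1\},
\ee
in each of which $\tilde w$ satisfies (\ref{flat}). It remains to bound $\|\tilde M\|$.

\medskip
{\it ii.} Blocks with $N<1$.

Here $|W|\sim Q$, $\ell\sim1/P$ and $\nu t\sim N$. By (\ref{small}) and (\ref{flat}), the squared Hilbert-Schmidt norm of $\tilde M$ is at most of order
\be
\ell|W|\,P\,{N^{2\alpha+1}\over\nu\sqrt{PQ}}=N^{2\alpha}.
\ee
Since $\alpha>1$, this gives (\ref{key1}) for any $\delta_0\le1$.

\medskip
{\it iii.} Form of the kernel for $N\ge1$.

Let $\partial_\parallel=\partial_p+\sigma\partial_q$ be the derivative at fixed $\omega$. In both phases, direct differentiation gives
\be
\partial_pt={\sqrt{q/p}\over2|\omega|},\qquad\partial_qt=-{\sqrt{p/q}\over2|\omega|},\qquad
\partial_p\partial_qt=-{q+\sigma p\over4\omega^2\sqrt{pq}},\qquad
\partial_\parallel\partial_p\partial_qt={1\over8(pq)^{3/2}} .
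\label{phase}
\ee
Call a function on the block an amplitude if it stays $O(1)$ under repeated application of $\ell^{-1}\partial_p$, $\ell^{-1}\partial_q$ and $P\partial_\parallel$. Since $\ell\min(P,|W|)\gtrsim1$, the cutoffs and $(pq/PQ)^{-1/4}$ are amplitudes. By (\ref{PT}) and (\ref{phase}), so are $\nu\,\partial_pt/\ell$, $\nu\,\partial_qt/\ell$ and ${\cal V}/\nu^2$. Eliminating $u''$ with (\ref{PT}), we conclude that
\be
\tilde M=\sqrt{\nu/P}\;\tilde w(\omega)\,\big(m_1u+m_2u'/\nu\big),
\ee
where $m_1,m_2$ are amplitudes supported in the block.

On the block $\nu t\gtrsim N$, so (\ref{large}) gives $|\tilde M|\lesssim|\tilde w(\omega)|/\sqrt P$. Young's inequality then gives $\|\tilde M\|^2\lesssim|W|/P$, and the Hilbert-Schmidt norm gives $\|\tilde M\|\lesssim1$. As either $P\sim Q$ or $|W|\sim Q$, we obtain
\be
\|\tilde M\|^2\lesssim|W|/Q .
\label{triv}
\ee
By (\ref{large}) we may also replace $u_\pm$ by constants, with an error $O(1/N)$ in Hilbert-Schmidt norm. This leaves two kernels of the form
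\be
M_\pm=P^{-1/2}\,\tilde w(\omega)\,e^{\pm i\nu t}\,m_\pm(q,p),
\ee
with amplitudes $m_\pm$ supported in the block.

\medskip
{\it iv.} Gain from the oscillation.

We use $\|M_\pm\|^4\le{\rm tr}\,(M_\pm^\dagger M_\pm)^2$, with the ordinary trace. This is the double Cauchy-Schwarz argument familiar from trilinear oscillatory integrals~\cite{CLTT}. The trace is an integral over $p,p',q,q'$ with phase $\pm\Theta$, where
\be
\Theta=\nu\,[t(q,p)-t(q,p')+t(q',p')-t(q',p)].
\ee
Change variables to $\omega$, $s=p'-p$, $s'=\sigma(q-q')$ and $p$. The four factors $\tilde w$ are then independent of $p$. Integrating the last identity in (\ref{phase}) over the rectangle with these four corners gives
\be
{d\Theta\over dp}={\nu\over2}\big(p^{-1/2}-p'^{-1/2}\big)\big(q^{-1/2}-q'^{-1/2}\big).
\ee
This has size $N|ss'|/(P^2Q)$, and its own derivative is smaller by a factor $O(1/P)$. One integration by parts in $p$ therefore yields
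\be
\|M_\pm\|^4\lesssim{1\over P}\int\limits_{|s|\le2P}d\omega\,ds\,ds'\,
\big|\tilde w(\omega)\tilde w(\omega+s)\tilde w(\omega+s')\tilde w(\omega+s+s')\big|\,
\min\Big(1,{PQ\over N|ss'|}\Big).
\label{four}
\ee

At fixed $s$, the integral of the four factors over $\omega$ and $s'$ is $O(1)$, by Cauchy-Schwarz and (\ref{flat}). The same holds with $s$ and $s'$ exchanged. So the region $|s|\le PN^{-1/3}$ contributes $O(N^{-1/3})$ to (\ref{four}). The region $|s|>PN^{-1/3}$, $|s'|>QN^{-1/3}$ also contributes $O(N^{-1/3})$, because of the last factor.

There remains the region $|s'|\le QN^{-1/3}$. If $Q/P\le\max(16,N^{1/6})$, we integrate over $s'$ last and obtain the bound $(Q/P)N^{-1/3}\lesssim N^{-1/6}$. Otherwise $|W|\sim Q$, and we integrate over $s'$ first. Cauchy-Schwarz and the second inequality in (\ref{flat}) give a factor
\be
N^{-1/3}+(P/Q)^{\kappa/42}\lesssim N^{-\kappa/252},
\ee
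and the remaining integrations, with the prefactor $1/P$, give $O(1)$.

Altogether $\|\tilde M\|^4\lesssim N^{-\kappa/252}$. The geometric mean of this bound on $\|\tilde M\|$ and (\ref{triv}) proves (\ref{key1}), with $\delta_0=\kappa/2016$.

\subsection{Products of the dominant blocks}
\label{app:edge}

We finally prove (\ref{key2}). For the pairs $(P,Q)$ that enter $A_1$ all values of $W$ are rising, so we sum over $W$ and drop the cutoff in $\omega$. Then $A_1^\dagger A_1$ is a sum of terms ${\cal G}=M'^\dagger M$, where the two blocks have $Q'/Q\in\{\frac12,1,2\}$. There are $O(\ln^2\tau)$ choices of the ratios $P/Q$, $P'/Q'$ and $Q'/Q$. For each choice, the terms overlap at most twice on either side. It is therefore enough to bound a single ${\cal G}-\E\,{\cal G}$.

A dilation of $p$ and $q$ is unitary and can be absorbed in $g$, so we may set $Q=\nu^2$. Then $p$ and $p'$ lie between $\tau^{-2}/4$ and $4\tau^2$. Consider the kernel of $\cal G$ in the position representation,
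\be
\hat{\cal G}(x',x)={1\over2\pi}\int e^{i(px-p'x')}\,w_g(p-\sigma q)\,\overline{w_g(p'-\sigma q)}\;C_0(q,p)\,\overline{C_0'(q,p')}\,dq\,dp\,dp' ,
\ee
where $C_0'$ is the cutoff profile of $M'$. Passing to the variables $\omega$, $\omega'$ and $p$, we find
\be
\hat{\cal G}(x',x)={\cal I}_{ge^{ix'\cal P}}[f;\,-\sigma\nu^2,\,\tau^{-2}],
\ee
with
\be
f(y,z)={\nu^2\over2\pi}\int e^{ip(x-x')}\,C_0(q,p)\,\overline{C_0'(q,p-\tau^2z)}\;dp,\qquad q=\nu^2y+\sigma p .
\ee
This function is supported in $\frac14\le y\le4$, $|z|\le4$.

On these blocks $\tau^{-1}\lesssim\nu t\lesssim\tau$. By (\ref{small}), (\ref{large}) and repeated use of (\ref{PT}), each derivative of $\sqrt\nu\,u$ with respect to $\nu t$ is bounded by a fixed power of $\tau$. The same is true of the derivatives of $\nu t$ with respect to $p$ and $q/\nu^2$, and hence of those of $\nu C_0$ and $\nu C_0'$. Two integrations by parts in $p$ give
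\be
\|f\|_{C^{20}}\lesssim{\tau^{m_3}\over(1+|x-x'|)^2}
\ee
for an absolute constant $m_3$. We now apply (\ref{equi}), with $T=\nu/\tau^2$:
\be
\big|\hat{\cal G}(x',x)-\E\,\hat{\cal G}(x',x)\big|\lesssim{\tau^{m_3+1}\,\nu^{-\kappa}\over(1+|x-x'|)^2}.
\ee
The right side is integrable in $x-x'$, so $\|{\cal G}-\E\,{\cal G}\|\lesssim\tau^{m_3+1}\nu^{-\kappa}$. Summing over the ratios proves (\ref{key2}) with $m_0=m_3+2$.

\end{document}
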